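\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true,colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rep}{rep}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
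\newcommand{\K}{\mathbb K}
\newcommand{\co}{\mathcal O}
\newcommand{\ca}{\mathcal A}
\newcommand{\cu}{\mathcal U}
\newcommand{\de}{\delta}
\newcommand{\bn}{\mathbf n}
\newcommand{\sqq}{\mathbf v}
\newcommand{\PL}{\mathbb P^1_{\Bbbk}}
\newcommand{\QK}{Q_{\mathtt{Kr}}}
\newcommand{\iH}{{}^\imath\widetilde{\mathcal H}}
\newcommand{\HP}{\iH(\PL)}
\newcommand{\HK}{\iH(\Bbbk\QK)}
\newcommand{\HT}{\iH_{\mathrm{tor}}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUiD}{{}^{\mathrm{Dr}}\widetilde{\mathbf U}^\imath}
\newcommand{\haT}{\widehat\Theta}
\newcommand{\haH}{\widehat H}
\newcommand{\haP}{\widehat P}

\begin{document}

\title[$q$-Onsager algebra and the projective line]{A short proof of the $\imath$Hall algebra realization of the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Ruan and Wang embedded the universal $q$-Onsager algebra, in its Drinfeld type presentation, into the $\imath$Hall algebra of the projective line, and matched this embedding with the one given by the Kronecker quiver. We give a short, self-contained proof of these results. A single cancellation among finite modules over a discrete valuation ring yields the commutators of the imaginary root vectors with line bundles, and also leads to their explicit formula. The relation among real root vectors then follows from the vanishing of $\Ext^1(\co(1),\co)$, and injectivity follows by triangularity.
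\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Kapranov \cite{Ka97} and Baumann--Kassel \cite{BKa01} found a half of quantum affine $\mathfrak{sl}_2$, with its Drinfeld generators, in the Hall algebra of the projective line. The $\imath$Hall algebras of Lu and Wang \cite{LW22,LW20} are built from $1$-periodic complexes, and they do for $\imath$quantum groups what Hall algebras do for halves of quantum groups. The first affine example is the universal $q$-Onsager algebra $\tUi$. It embeds into the $\imath$Hall algebra $\HK$ of the Kronecker quiver \cite{LW20}, and it has a Drinfeld type presentation $\tUiD$ \cite{LW21}.

Lu, Ruan and Wang \cite{LRW20} realized $\tUiD$ in the $\imath$Hall algebra $\HP$ of the projective line over $\Bbbk=\mathbb F_q$. Their theorem is the rank one input for the work of Lu and Ruan on weighted projective lines \cite{LR21}.

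\subsection{}

Our purpose is to give simpler proofs of the two main theorems of \cite{LRW20}. All algebras are taken over $\Q(\sqq)$, with quantum parameter $\sqq=\sqrt q$. The elements $\haT_m$ and $\haH_m$ below are explicit combinations of torsion sheaves and central elements; see \eqref{def:Theta}--\eqref{def:H}.

\begin{mainthm}[Theorem~\ref{thm:hom}]\label{thm:A}
The assignment
\[
\K_1\mapsto[K_\co],\quad C\mapsto[K_\de],\quad B_{1,r}\mapsto-\frac{[\co(r)]}{q-1},\quad \Theta_m\mapsto\haT_m,\quad H_m\mapsto\haH_m
\]
$(r\in\Z,\ m\ge1)$ defines an algebra homomorphism $\Omega:\tUiD\to\HP$.
\end{mainthm}

The proof in \cite{LRW20}, which is the only one we know of, is organized around $\haT_m$ and rests on three computations. The two products of $\haT_m$ with a line bundle are found by counting extensions and morphisms over all effective divisors and evaluating an Euler product. Products of line bundles are found from the enumeration of their extensions in \cite{BKa01}. Lastly, the formula for $\haH_m$ is deduced from an identity proved in a separate paper \cite{LRW21}, where it is singled out as the hardest of the generating function identities.

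We start from $\haH_m$ instead. A morphism from a line bundle or a cyclic torsion sheaf to a torsion sheaf $A$ supported at one point is given by an element $a\in A$. So is an extension of $A$ by a line bundle. When we sum over $A$ with the coefficients occurring in $\haH_m$, everything cancels except the terms in which $a$ is zero or generates $A$ (Lemma~\ref{lem:cancel}). This gives $[\haH_m,[\co(r)]]$ at once. Commuting $\haH_m$ with the trivial case of the relation among line bundles then gives all its other cases, so no extensions between line bundles have to be counted. The same cancellation, together with a short count, proves the identity of \cite{LRW21}.

\subsection{}

Let $\Phi:\tUiD\to\tUi$ be the isomorphism of \cite{LW21}, and let $\widetilde\psi:\tUi\to\HK$ be the homomorphism of \cite{LW20}.

\begin{mainthm}[Proposition~\ref{prop:inj}, Theorem~\ref{thm:diagram}]\label{thm:B}
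The homomorphism $\Omega$ is injective. Beilinson's derived equivalence induces an algebra isomorphism $\digamma$ for which the following square commutes:
\[
\xymatrix{\tUiD\ar[r]^{\Phi}\ar[d]_{\Omega}&\tUi\ar[d]^{\widetilde\psi}\\ \HP\ar[r]^-{\digamma}&\HK.}
\]
\end{mainthm}

In \cite{LRW20}, the map $\digamma$ comes from a general tilting theorem for semi-derived Hall algebras \cite[Appendix A]{LW22}, and the injectivity of $\Omega$ is deduced from that of $\widetilde\psi$. Here $\digamma$ is an explicit bijection between Hall bases, and injectivity is proved on the projective line itself.

\subsection{}

Several ingredients have precedents. The local summands of $\haH_m$ are the primitive elements of the classical Hall algebra, which correspond to power sums \cite[Chapter III]{Mac95}. Lemma~\ref{lem:cancel} is a special case of their primitivity and Lemma~\ref{lem:newton} is a classical Newton identity; we prove both directly. The action of primitive elements on line bundles is familiar for ordinary Hall algebras of curves \cite{Ka97,Sch12}. Lemma~\ref{lem:product} is a form of the multiplication formula of \cite{LW20} (see also \cite{CLR22}), and the use of duality in Lemma~\ref{lem:comm} follows \cite{LRW20}. Propagating a relation by imaginary root vectors is a standard device for Drinfeld presentations; cf.\ \cite{Da12,LW21}. The injectivity argument follows the pattern of \cite{BKa01}; for injectivity in the setting of weighted projective lines, see \cite{LR24}. The comparison with the Kronecker quiver goes back, for quantum affine $\mathfrak{sl}_2$, to \cite{BS12}.

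No result of \cite{LRW20} or \cite{LRW21} is used. Apart from textbook facts on sheaves and Hall algebras, we quote only Riedtmann's formula and, for the square in Theorem~\ref{thm:B}, Beilinson's theorem and the map $\Phi$ that appears in its statement.

\subsection{}

Sections~\ref{sec:Hall} and~\ref{sec:Onsager} introduce the algebras. Theorem~\ref{thm:A} is proved in Section~\ref{sec:hom}, and Theorem~\ref{thm:B} in Section~\ref{sec:Kr}. For completeness, Appendix~\ref{sec:basis} proves the known basis theorem for $\imath$Hall algebras in the two cases we need.

\section{Coherent sheaves and $\imath$Hall algebras}\label{sec:Hall}

In this section, we fix notation and write the $\imath$Hall product as a sum over morphisms.

\subsection{The projective line}

We use the following standard facts; see \cite{BKa01}. The category $\coh(\PL)$ is hereditary, and each object is a direct sum of line bundles $\co(r)$ and a torsion sheaf. The class of a sheaf $M$ in the Grothendieck group $\Z\widehat\co\oplus\Z\de$ is $\widehat M=(\operatorname{rk}M)\widehat\co+(\deg M)\de$. We have $\Ext^1(\co(r),\co(s))=0$ for $r\le s+1$. For torsion sheaves $A,A'$ we have $\Ext^1(\co(r),A)=0=\Hom(A,\co(r))$, and the Euler form $\dim\Hom-\dim\Ext^1$ satisfies
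\[
\langle\co(r),\co(s)\rangle=s-r+1,\qquad \langle\co(r),A\rangle=\deg A=-\langle A,\co(r)\rangle,\qquad\langle A,A'\rangle=0.
\]

A closed point $x$ has degree $d_x$, and its residue field has $q_x=q^{d_x}$ elements. Counting the points of $\mathbb P^1(\mathbb F_{q^m})$ gives
\begin{equation}\label{eq:points}
\sum_{x:\,d_x\mid m}d_x=q^m+1.
\end{equation}
Torsion sheaves supported at $x$ are the finite modules over the discrete valuation ring $\co_x$. Let $S_x^{(n)}$ be the cyclic module of length $n$, and put $S_x^{(\lambda)}=\bigoplus_iS_x^{(\lambda_i)}$ for a partition $\lambda$. For an effective divisor $\bn=\sum_x\bn_x\,x$, of degree $\|\bn\|$, put $S_\bn=\bigoplus_xS_x^{(\bn_x)}$.

\subsection{$\imath$Hall algebras}

Let $\ca$ be $\coh(\PL)$ or the category $\rep_\Bbbk(\QK)$ of finite-dimensional representations of the Kronecker quiver $0\rightrightarrows1$. By a \emph{complex} we mean a pair $M^\bullet=(M,d)$, where $d$ is an endomorphism of $M\in\ca$ with $d^2=0$. It is \emph{acyclic} if $H(M^\bullet)=\Ker d/\Img d$ vanishes. We identify $X\in\ca$ with $(X,0)$, and write $K_X$ for the acyclic complex $\big(X\oplus X,\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\big)$. The middle term of an extension $\xi$ is denoted by $E_\xi$.

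The twisted Hall algebra of complexes has their isomorphism classes as a basis, with the associative product
\begin{equation}\label{eq:Hall}
[M^\bullet]*[N^\bullet]=\frac{\sqq^{\langle M,N\rangle}}{|\Hom(M^\bullet,N^\bullet)|}\sum_{\xi\in\Ext^1(M^\bullet,N^\bullet)}[E_\xi].
\end{equation}

\begin{definition}[\cite{LW22,LRW20}]\label{def:iHall}
The $\imath$Hall algebra $\iH(\ca)$ is obtained from this algebra by imposing the following relations and then inverting the classes of acyclic complexes:
\begin{enumerate}
\item $[K^\bullet]=[K'^\bullet]$, if $K^\bullet,K'^\bullet$ are acyclic and the images of their differentials have the same class in $K_0(\ca)$;
\item $[L^\bullet]=[K^\bullet\oplus L^\bullet/K^\bullet]$, if $K^\bullet$ is an acyclic subcomplex of $L^\bullet$.
\end{enumerate}
\end{definition}

In \cite{LRW20} the twist by $\sqq^{\langle M,N\rangle}$ is made last. The result is the same, since all relations are homogeneous for the grading by $\widehat M$. We write $\HP$ and $\HK$ for our two $\imath$Hall algebras. The following is part of the general theory \cite{LP21,LW22,LinP}, and is proved in Appendix~\ref{sec:basis}.

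\begin{proposition}\label{prop:basis}
The map $\widehat X\mapsto[K_X]$ extends to a homomorphism $\alpha\mapsto[K_\alpha]$ from $K_0(\ca)$ to the central units of $\iH(\ca)$. For every complex $M^\bullet=(M,d)$,
\begin{equation}\label{eq:normal}
[M^\bullet]=[H(M^\bullet)]*[K_{\Img d}].
\end{equation}
The elements $[M]*[K_\alpha]$, for isomorphism classes of $M\in\ca$ and $\alpha\in K_0(\ca)$, form a basis of $\iH(\ca)$, called the Hall basis.
\end{proposition}

We usually omit $*$ in front of $[K_\alpha]$.

\subsection{A multiplication formula}

For $A,B\in\ca$, let
\[
[A]\circ[B]=\frac1{|\Ext^1_\ca(A,B)|}\sum_{\xi\in\Ext^1_\ca(A,B)}[E_\xi]
\]
be the average of the extensions of $A$ by $B$ in $\ca$. We extend $\circ$ bilinearly.

\begin{lemma}\label{lem:product}
For $A,B\in\ca$, we have
\begin{equation}\label{eq:product}
[A]*[B]=\sqq^{-\langle A,B\rangle}\sum_{f:A\to B}\big([\Ker f]\circ[\Coker f]\big)[K_{\Img f}].
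\end{equation}
\end{lemma}

\begin{proof}
An extension of $(A,0)$ by $(B,0)$ consists of an extension $\xi:0\to B\xrightarrow{i}E\xrightarrow{j}A\to0$ in $\ca$ and a differential $ifj$, with $f:A\to B$ arbitrary. The image of this differential is $\Img f$. The cohomology is the middle term of the image of $\xi$ under the natural map $\Ext^1_\ca(A,B)\to\Ext^1_\ca(\Ker f,\Coker f)$. This linear map is onto because $\ca$ is hereditary, so it preserves averages. Now apply \eqref{eq:Hall}, \eqref{eq:normal} and $|\Ext^1_\ca(A,B)|/|\Hom(A,B)|=\sqq^{-2\langle A,B\rangle}$.
\end{proof}

\section{Two presentations of the $q$-Onsager algebra}\label{sec:Onsager}

In this section, we recall the definitions of \cite{LW21}, specialized at $\sqq$. Put $[n]=(\sqq^n-\sqq^{-n})/(\sqq-\sqq^{-1})$ and $[a,b]_u=ab-uba$.

\begin{definition}
The algebra $\tUiD$ has central generators $\K_1^{\pm1},C^{\pm1}$, further generators $B_{1,r}$ $(r\in\Z)$ and $H_m,\Theta_m$ $(m\ge1)$, and relations
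\begin{align}
[H_m,H_n]&=0,\label{HH}\\
[H_m,B_{1,r}]&=\tfrac{[2m]}m\big(B_{1,r+m}-B_{1,r-m}C^m\big),\label{HB}\\
[B_{1,r},B_{1,s+1}]_{\sqq^{-2}}+[B_{1,s},B_{1,r+1}]_{\sqq^{-2}}
&=\big(\sqq^{-2}\Theta_{s-r+1}-\sqq^{-4}\Theta_{s-r-1}C\big)C^r\K_1\label{BB}\\
&\quad+\big(\sqq^{-2}\Theta_{r-s+1}-\sqq^{-4}\Theta_{r-s-1}C\big)C^s\K_1,\notag\\
(\sqq-\sqq^{-1})\sum_{m\ge0}\Theta_mz^m&=\exp\Big((\sqq-\sqq^{-1})\sum_{m\ge1}H_mz^m\Big).\label{EXP}
\end{align}
Here $\Theta_0=(\sqq-\sqq^{-1})^{-1}$, and $\Theta_m=0$ for $m<0$.
\end{definition}

The algebra $\tUi$ has generators $B_0,B_1$ and central generators $\K_0^{\pm1},\K_1^{\pm1}$, with the relations
\[
B_i^3B_j-[3]B_i^2B_jB_i+[3]B_iB_jB_i^2-B_jB_i^3=-\sqq^{-1}[2]^2[B_i,B_j]\K_i\qquad(i\ne j).
\]
The isomorphism $\Phi:\tUiD\to\tUi$ of \cite{LW21} is determined by
\begin{equation}\label{eq:Phi}
B_{1,0}\mapsto B_1,\qquad B_{1,-1}C\K_1^{-1}\mapsto B_0,\qquad\K_1\mapsto\K_1,\qquad C\K_1^{-1}\mapsto\K_0.
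\end{equation}
Neither $\tUi$ nor $\Phi$ is needed before Theorem~\ref{thm:diagram}.

\section{Drinfeld type relations in the $\imath$Hall algebra}\label{sec:hom}

In this section, we prove Theorem~\ref{thm:A}, taking the relations one at a time.

\subsection{The root vectors}

As in \cite{LRW20}, define elements of $\HP$ by
\begin{align}
\haT_m&=\frac1{(q-1)\sqq^{m-1}}\sum_{\|\bn\|=m}[S_\bn]&&(m\in\Z),\label{def:Theta}\\
\haP_{n,x}&=\sum_{\lambda\vdash n}\ \prod_{i=1}^{\ell(\lambda)-1}(1-q_x^i)\cdot\frac{[S_x^{(\lambda)}]}{|\Aut S_x^{(\lambda)}|}&&(n\ge1),\label{def:P}\\
\haH_m&=\frac{[m]}m\Big(\sum_{x:\,d_x\mid m}d_x\haP_{m/d_x,x}-\de_{m,ev}[K_{\frac m2\de}]\Big)&&(m\ge1).\label{def:H}
\end{align}
The symbol $\de_{m,ev}$ means that the last term is present only for even $m$. Note that $\haT_0=(\sqq-\sqq^{-1})^{-1}$ and $\haT_m=0$ for $m<0$. Put $b_r=-[\co(r)]/(q-1)$.

\begin{theorem}\label{thm:hom}
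The relations \eqref{HH}--\eqref{EXP} hold in $\HP$ when $\K_1,C,B_{1,r},\Theta_m,H_m$ are replaced by $[K_\co],[K_\de],b_r,\haT_m,\haH_m$, respectively.
\end{theorem}

The four relations are Lemma~\ref{lem:comm} and Propositions~\ref{prop:HB}, \ref{prop:BB} and~\ref{prop:EXP}.

\subsection{Relation \eqref{HH}}

Let $\HT$ be the span of the $[A][K_\alpha]$ with $A$ torsion. It is a subalgebra by \eqref{eq:product}, and it contains all $\haT_m$ and $\haH_m$.

\begin{lemma}\label{lem:comm}
For torsion sheaves $A,B$, we have $[A]\circ[B]=[B]\circ[A]$ and $[A]*[B]=[B]*[A]$. Thus $\HT$ is commutative.
\end{lemma}

\begin{proof}
The functor $D=\mathcal{E}xt^1(-,\co)$ is an exact duality on torsion sheaves, and it fixes every isomorphism class. This gives the first identity. The second follows from \eqref{eq:product}, since $f\mapsto Df$ exchanges kernels with cokernels and preserves images, up to isomorphism.
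\end{proof}

\subsection{A cancellation}\label{subsec:local}

Fix a closed point $x$. Write $R=\co_x$, $t=q_x$ and $U_k=S_x^{(k)}=R/\pi^kR$, where $\pi$ is a uniformizer. A finite $R$-module $A$ has cardinality $|A|$, length $\len A$, and minimal number of generators $\ell(A)=\dim_{R/\pi R}\Hom(A,U_1)$. Put
\[
p(A)=\prod_{i=1}^{\ell(A)-1}(1-t^i),\qquad\text{so that}\qquad\haP_{n,x}=\sum_{\len A=n}\frac{p(A)}{|\Aut A|}[A].
\]
Sums over modules are always over isomorphism classes.

Riedtmann's formula \cite{Rie94} says that the number of injections $U\to A$ with cokernel isomorphic to $N$ is
\[
\frac{|\{\xi\in\Ext^1(N,U):E_\xi\cong A\}|}{|\Hom(N,U)|}\cdot\frac{|\Aut A|}{|\Aut N|}.
\]
Here $|\Hom(N,U)|=|\Ext^1(N,U)|$, and an injection $U_k\to A$ is an element $a\in A$ with $\len Ra=k$. Therefore
\begin{equation}\label{eq:Riedtmann}
\frac{[N]\circ[U_k]}{|\Aut N|}=\sum_{\len A=\len N+k}\frac{|\{a\in A:A/Ra\cong N\}|}{|\Aut A|}\,[A].
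\end{equation}

\begin{lemma}\label{lem:cancel}
Let $n\ge1$, and let $\phi$ be any function from isomorphism classes of $R$-modules of length less than $n$ to a $\Q$-vector space. Then
\[
\sum_{\len A=n}\frac{p(A)}{|\Aut A|}\sum_{0\ne a\in A}\phi(A/Ra)=\phi(0).
\]
\end{lemma}

\begin{proof}
Let $\len N=n-k$ with $k\ge1$. By \eqref{eq:Riedtmann}, the coefficient of $\phi(N)$ on the left is $|\Aut N|^{-1}$ times the average of $p(E_\xi)$ over $\xi\in\Ext^1(N,U_k)$. For $N=0$ this is $p(U_n)=1$.

Suppose $\ell=\ell(N)\ge1$, and let $\rho:U_k\to U_1$ be the projection. Applying $\Hom(-,U_1)$ to $\xi$ shows that $\ell(E_\xi)=\ell+1$ if $\rho_*\xi=0$, and $\ell(E_\xi)=\ell$ otherwise. The map $\rho_*$ is onto $\Ext^1(N,U_1)$, which has $t^\ell$ elements. So the average is
\[
p(N)\big(t^{-\ell}(1-t^\ell)+(1-t^{-\ell})\big)=0.\qedhere
\]
\end{proof}

\subsection{Relation \eqref{HB}}

\begin{proposition}\label{prop:HB}
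We have $[\haH_m,b_r]=\frac{[2m]}m\big(b_{r+m}-b_{r-m}[K_{m\de}]\big)$ for $m\ge1$, $r\in\Z$.
\end{proposition}

\begin{proof}
Let $m=nd_x$, and let $A$ be an $R$-module of length $n$. For $a\in A$, put $e=m-\deg(A/Ra)$. We claim that
\begin{align}
[\co(r)]*[A]&=\sqq^{-m}\sum_{a\in A}[\co(r-e)\oplus A/Ra]\,[K_{e\de}],\label{eq:OA}\\
[A]*[\co(r)]&=\sqq^{-m}\sum_{a\in A}[\co(r+e)\oplus A/Ra].\label{eq:AO}
\end{align}
A generator of the stalk of $\co(r)$ at $x$ identifies $\Hom(\co(r),A)$ with $A$. The morphism given by $a$ has image $Ra$, of degree $e$, and kernel $\co(r-e)$. So \eqref{eq:OA} is an instance of \eqref{eq:product}.

Again by \eqref{eq:product}, we have $[A]*[\co(r)]=\sqq^{-m}\sum_\xi[E_\xi]$, summed over $\Ext^1(A,\co(r))$. Pulling back $0\to\co(r)\to\co(r+m)\to U_n\to0$ gives an injection $\Hom(A,U_n)\to\Ext^1(A,\co(r))$. It is bijective, as both groups have $q^m$ elements. The middle term of the pullback along $g$ maps to $\co(r+m)$ with kernel $\Ker g$, so it is the direct sum of $\Ker g$ and a line bundle of degree $r+m-\deg\Ker g$. Now $\Hom(-,U_n)$ is an exact duality on finite $R/\pi^nR$-modules which fixes isomorphism classes. Hence $\Ker g\cong\Hom(A,U_n)/Rg$ and $\Hom(A,U_n)\cong A$. This proves \eqref{eq:AO}.

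Subtract \eqref{eq:OA} from \eqref{eq:AO}. The terms with $a=0$ cancel, and every other term depends only on $A/Ra$. Lemma~\ref{lem:cancel} therefore gives
\[
\big[\haP_{n,x},[\co(r)]\big]=\sqq^{-m}\big([\co(r+m)]-[\co(r-m)][K_{m\de}]\big).
\]
Multiply by $\frac{[m]}md_x$, sum over $x$ using \eqref{eq:points}, and note that $[m]\sqq^{-m}(q^m+1)=[2m]$.
\end{proof}

\subsection{Relation \eqref{BB}}

Let $X_{r,s}$ and $Y_{r,s}$ be the left and right sides of \eqref{BB}, evaluated in $\HP$ as in Theorem~\ref{thm:hom}. Both are symmetric in $r,s$, and $Y_{r,s}\in\HT$.

\begin{proposition}\label{prop:BB}
We have $X_{r,s}=Y_{r,s}$ for all $r,s\in\Z$.
\end{proposition}

\begin{proof}
The nonzero morphisms $\co(r)\to\co(s)$ are injective. Up to scalars they are the effective divisors $\bn$ of degree $s-r$, and their cokernels are the $S_\bn$. So \eqref{eq:product} reads
\begin{equation}\label{eq:bb}
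b_r*b_s=\frac{\sqq^{r-s-1}}{(q-1)^2}\,[\co(r)]\circ[\co(s)]+\sqq^{-2}\haT_{s-r}[K_{\co(r)}]\qquad(r,s\in\Z).
\end{equation}
Substitute this into the four products in $X_{r,s}$. The four terms involving $\haT$ are exactly those of $Y_{r,s}$. Hence $Z_{r,s}=X_{r,s}-Y_{r,s}$ is a $\Q(\sqq)$-linear combination of classes $[E]$ of rank two bundles. Moreover $Z_{r,r}$ is a multiple of $[\co(r)]\circ[\co(r+1)]-[\co(r+1)]\circ[\co(r)]$, which is zero because all these extensions split.

Thus $X_{r,r}\in\HT$. By Lemma~\ref{lem:comm}, Proposition~\ref{prop:HB} and the Leibniz rule,
\[
0=[\haH_m,X_{r,r}]=2\,\tfrac{[2m]}m\big(X_{r+m,r}-X_{r-m,r}[K_{m\de}]\big)\qquad(m\ge1).
\]
It follows that $Z_{r+m,r}\in Z_{r-m,r}[K_{m\de}]+\HT$. In the Hall basis, the left side involves only elements $[E][K_\alpha]$ with $E$ of rank two and $\alpha=0$, and the right side involves none of these. So $Z_{r+m,r}=0$, and symmetry gives the remaining cases.
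\end{proof}

\subsection{Relation \eqref{EXP}}

We return to the notation of \S\ref{subsec:local}.

\begin{lemma}\label{lem:newton}
For $n\ge1$, we have $\sum_{j=1}^n(t^j-1)\,\haP_{j,x}\circ[U_{n-j}]=n[U_n]$.
\end{lemma}

\begin{proof}
Let $\len A=n$. By \eqref{eq:Riedtmann}, the coefficient of $[A]$ on the left is $\sigma/|\Aut A|$, where
\[
\sigma=\sum_{a\in A}h(a)\,p(A/Ra),\qquad h(a)=|A/Ra|-1.
\]
If $A=U_n$, then $p(A/Ra)=1$ for all $a$. Sorting the elements by valuation gives
\[
\sigma=\sum_{j=0}^{n-1}(t^{n-j}-t^{n-j-1})t^j+t^n-|A|=n(t^n-t^{n-1})=n|\Aut A|.
\]
Suppose $\ell=\ell(A)\ge2$. Then $\ell(A/Ra)$ is $\ell$ for $a\in\pi A$ and $\ell-1$ otherwise, and the fibres of $\pi:A\to\pi A$ have $t^\ell$ elements. So $\sigma$ is $\prod_{i=1}^{\ell-2}(1-t^i)$ times
\[
\sum_{a\in A}h(a)-t^{\ell-1}\sum_{a\in\pi A}h(a)=\sum_{a\in A}\big(h(a)-t^{-1}h(\pi a)\big).
\]
For $a\ne0$ we have $|A/R\pi a|=t|A/Ra|$, so the last summand is $-(1-t^{-1})$. For $a=0$ it is $(1-t^{-1})(|A|-1)$. Hence $\sigma=0$.
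\end{proof}

\begin{proposition}\label{prop:EXP}
The elements $\haT_m$ and $\haH_m$ satisfy \eqref{EXP}.
\end{proposition}

\begin{proof}
Put $c=[K_{d_x\de}]$, and read $[U_k]$ as $0$ for $k<0$. Let $\len A=j$. A morphism $U_k\to A$ is an element $a\in A$ for which $e=j-\len(A/Ra)$ is at most $k$, and its kernel is $U_{k-e}$. By \eqref{eq:product},
\[
[U_k]*[A]=[U_k]\circ[A]+\sum_{0\ne a\in A}\big([U_{k-e}]\circ[A/Ra]\big)c^e.
\]
Lemma~\ref{lem:cancel} turns this into
\[
[U_k]*\haP_{j,x}=[U_k]\circ\haP_{j,x}+[U_{k-j}]\,c^j.
\]
Multiply by $(t^j-1)z^{j+k}$ and sum over $j\ge1$, $k\ge0$. By Lemmas~\ref{lem:comm} and~\ref{lem:newton}, the series $\theta_x(z)=\sum_{k\ge0}[U_k]z^k$ satisfies
\[
\theta_x(z)*\sum_{j\ge1}(t^j-1)\big(\haP_{j,x}z^j-c^jz^{2j}\big)=z\,\theta_x'(z).
\]
Since $\HT$ is commutative, we may integrate:
\begin{equation}\label{eq:local}
\log\theta_x(z)=\sum_{j\ge1}\frac{q_x^j-1}j\Big(\haP_{j,x}z^j-\frac12[K_{jd_x\de}]z^{2j}\Big).
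\end{equation}
This is the identity of \cite{LRW21} mentioned in the introduction.

Torsion sheaves with disjoint supports multiply by direct sum, so $\sum_\bn[S_\bn]z^{\|\bn\|}=\prod_x\theta_x(z^{d_x})$. Putting $m=jd_x$ in \eqref{eq:local} and using \eqref{eq:points}, we obtain
\begin{align*}
\log\sum_\bn[S_\bn]z^{\|\bn\|}
&=\sum_{m\ge1}\frac{q^m-1}m\sum_{x:\,d_x\mid m}d_x\haP_{m/d_x,x}\,z^m-\sum_{m\ge1}\frac{q^{2m}-1}{2m}[K_{m\de}]z^{2m}\\
&=(\sqq-\sqq^{-1})\sum_{m\ge1}\haH_m(\sqq z)^m.
\end{align*}
By \eqref{def:Theta}, the series under the logarithm is $(\sqq-\sqq^{-1})\sum_{m\ge0}\haT_m(\sqq z)^m$.
\end{proof}

This completes the proof of Theorem~\ref{thm:hom}, and so of Theorem~\ref{thm:A}.

\section{Injectivity and the Kronecker quiver}\label{sec:Kr}

In this section, we prove the two assertions of Theorem~\ref{thm:B}, independently of each other.

\subsection{Ordered monomials}

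For a partition $\lambda$, put $\Theta_\lambda=\prod_j\Theta_{\lambda_j}$.

\begin{proposition}\label{prop:inj}
The monomials
\begin{equation}\label{eq:PBW}
B_{1,r_1}\cdots B_{1,r_n}\Theta_\lambda\K_1^aC^b\qquad(n\ge0,\ r_1\le\dots\le r_n,\ a,b\in\Z)
\end{equation}
span $\tUiD$, and their images under $\Omega$ are linearly independent. Hence $\Omega$ is injective.
\end{proposition}

\begin{proof}
By \eqref{HB}, the $H_m$, and therefore the $\Theta_m$, can be moved to the right without changing the number of factors $B$. Let $r>s$. Modulo terms with fewer such factors, \eqref{BB} for the pair $(r-1,s)$ expresses $B_{1,r}B_{1,s}$ through $B_{1,s}B_{1,r}$ and, if $r>s+1$, the two products of $B_{1,r-1}$ and $B_{1,s+1}$. Spanning follows by induction on $n$, then on $\sum r_i^2$, then on the number of inversions.

Order the Grothendieck group lexicographically by rank and degree, so that nonzero sheaves have positive class. By \eqref{eq:product}, the $[M][K_\alpha]$ with $\alpha\ge0$ span a subalgebra, and those with $\alpha>0$ span an ideal $J$ in it. Modulo $J$ we have $[A]*[B]\equiv\sqq^{-\langle A,B\rangle}[A]\circ[B]$. A linear relation among the images of \eqref{eq:PBW} can be multiplied by some $[K_\alpha]$ so that the least class $a\widehat\co+b\de$ occurring in it is zero. It is therefore enough to prove independence modulo $J$ for the monomials with $a=b=0$.

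By the vanishing of $\Ext^1$ recalled in Section~\ref{sec:Hall}, the image of such a monomial is congruent to a nonzero multiple of
\[
\sum_{A\ \mathrm{torsion}}c_{\lambda,A}\,[\co(r_1)\oplus\dots\oplus\co(r_n)\oplus A].
\]
Here $c_{\lambda,A}>0$ if $A$ is an iterated extension of sheaves $S_\bn$ of degrees $\lambda_1,\lambda_2,\dots$, and $c_{\lambda,A}=0$ otherwise. Consider only $A=S_x^{(\mu)}$, for a fixed point $x$ of degree one. Then $c_{\lambda,A}>0$ for $\mu=\lambda$. Whenever $c_{\lambda,A}>0$, right exactness of reduction modulo $\pi^i$ gives
\[
\sum_j\min(\mu_j,i)=\len(A/\pi^iA)\le\sum_j\min(\lambda_j,i)\qquad(i\ge1),
\]
which says that $\mu$ dominates $\lambda$. These coefficients thus form a triangular matrix with nonzero diagonal, and independence follows.
\end{proof}

\subsection{The isomorphism $\digamma$}

Let $T=\co\oplus\co(1)$, $F=\Hom(T,-)$ and $F^1=\Ext^1(T,-)$. Beilinson's theorem \cite{Bei79} states that
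\[
\RHom(T,-):\mathcal D^b(\coh(\PL))\longrightarrow\mathcal D^b(\rep_\Bbbk(\QK))
\]
is a triangle equivalence. It induces an isomorphism $\gamma:\widehat M\mapsto\widehat{FM}-\widehat{F^1M}$ of Grothendieck groups which preserves Euler forms. The simple representations are $S_1=F\co$ and $S_0=F^1\co(-1)$.

Let $\cu$ be the category of sheaves killed by $F^1$. It is closed under quotients and extensions, and $F$ identifies it, as an exact category, with an extension-closed subcategory of $\rep_\Bbbk(\QK)$. It contains the torsion sheaves and the $\co(r)$ with $r\ge0$, while $F\co(r)=0$ for $r<0$. So every sheaf is a sum $M=M'\oplus M''$ with $F^1M'=0=FM''$, and
\begin{equation}\label{eq:split}
\Ext^1(FM,F^1M)\cong\Ext^2(M',M'')=0.
\end{equation}
Also $M\mapsto FM\oplus F^1M$ is a bijection on isomorphism classes, because the indecomposables of a hereditary category represent those of its derived category up to shift.

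\begin{proposition}\label{prop:F}
The linear bijection $\digamma:\HP\to\HK$ given on Hall bases by
\[
\digamma\big([M][K_\alpha]\big)=[FM\oplus F^1M]\,[K_{\gamma(\alpha)}]\,[K_{F^1M}]^{-1}
\]
is an algebra isomorphism. It sends $[(M,d)]$ to $[(FM,Fd)]$ whenever $M\in\cu$.
\end{proposition}

\begin{proof}
Let $(M,d)$ be a complex with $M\in\cu$, and put $Z=\Ker d$, $I=\Img d\in\cu$ and $H=Z/I$. We have $F^1Z\cong F^1H$ and exact sequences
\[
0\to FZ\to FM\to FI\to F^1Z\to0,\qquad0\to FI\to FZ\to FH\to0.
\]
Thus $\Img Fd$ has class $\gamma(\widehat I)-\widehat{F^1H}$. The cohomology $FZ/\Img Fd$ is an extension of $FH$ by $F^1H$, which splits by \eqref{eq:split}. The last assertion now follows from \eqref{eq:normal}.

For two complexes over $\cu$, the functor $F$ preserves morphisms, extensions and the Euler form, and hence the product \eqref{eq:Hall}. The classes of such complexes span $\HP$ over the elements $[K_\alpha]$. Indeed, every sheaf is the cohomology of one of them, since $\co(r)$ for $r<0$ is the kernel of a surjection from $\co$ to a torsion sheaf. So $\digamma$ is multiplicative.
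\end{proof}

The last property in Proposition~\ref{prop:F} determines the algebra homomorphism $\digamma$, so $\digamma$ is the isomorphism considered in \cite{LRW20}.

\subsection{The commutative square}

The homomorphism $\widetilde\psi$ of \cite{LW20} is given by $B_i\mapsto-[S_i]/(q-1)$ and $\K_i\mapsto[K_{S_i}]$, for $i=0,1$.

\begin{theorem}\label{thm:diagram}
We have $\digamma\,\Omega=\widetilde\psi\,\Phi$.
\end{theorem}

\begin{proof}
We have $\gamma(\widehat\co)=\widehat{S_1}$ and $\gamma(\de-\widehat\co)=-\gamma(\widehat{\co(-1)})=\widehat{S_0}$. Hence $\digamma$ sends
\[
[\co]\mapsto[S_1],\quad[\co(-1)][K_{\de-\widehat\co}]\mapsto[S_0],\quad[K_\co]\mapsto[K_{S_1}],\quad[K_{\de-\widehat\co}]\mapsto[K_{S_0}].
\]
By \eqref{eq:Phi}, the maps $\digamma\,\Omega\,\Phi^{-1}$ and $\widetilde\psi$ agree on the generators of $\tUi$.
\end{proof}

\begin{remark}
The existence and injectivity of $\widetilde\psi$ are consequences of this argument. Conversely, granting these two facts from \cite{LW20}, one recovers the isomorphism $\Phi$ at the parameter $\sqq$. Indeed, $B_{1,0}$, $B_{1,-1}$ and the central generators generate $\tUiD$: relation \eqref{BB} gives $H_1=\Theta_1$, then \eqref{HB} gives all $B_{1,r}$, and \eqref{BB} gives all $\Theta_m$. So the injections $\digamma\,\Omega$ and $\widetilde\psi$ have the same image.
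\end{remark}

\appendix
\section{The Hall basis}\label{sec:basis}

In this appendix, we prove Proposition~\ref{prop:basis}, along the lines of \cite{LP21,LW22}. Put $\iota(M^\bullet)=\widehat{\Img d}$, so that $\widehat M=\widehat{H(M^\bullet)}+2\iota(M^\bullet)$ in the torsion-free group $K_0(\ca)$. If a short exact sequence of complexes has an acyclic end term, then the other two terms have the same cohomology, and so $\iota$ is additive on it. Write \eqref{eq:Hall} as a scalar $\kappa(M^\bullet,N^\bullet)$ times the average of the middle terms.

\smallskip
\emph{Step 1. Given $M^\bullet$, there is a complex with surjective quasi-isomorphisms to both $M^\bullet$ and $H=H(M^\bullet)$.}
As $\ca$ is hereditary, $0\to\Img d\to\Ker d\to H\to0$ is the pushout along $d:M\to\Img d$ of an extension $0\to M\xrightarrow iE\to H\to0$. Let $j:E\to\Ker d$ be the induced map, so that $ji=d$. The complex $\big(E\oplus M,\left(\begin{smallmatrix}0&i\\0&0\end{smallmatrix}\right)\big)$ maps as required to $H$ by projection and to $M^\bullet$ by $(j,1)$. Dually, $M^\bullet$ and $H$ have injective quasi-isomorphisms to a common complex.

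\smallskip
\emph{Step 2. If $K^\bullet=(K,d)$ is acyclic, then $\Ext^2(-,K^\bullet)=0=\Ext^2(K^\bullet,-)$ and $\kappa(-,K^\bullet)=1=\kappa(K^\bullet,-)$.}
The exact functor $X\mapsto K_X$ is left and right adjoint to the exact functor forgetting the differential. Hence $\Ext^i(K_X,N^\bullet)\cong\Ext^i_\ca(X,N)$ and $\Ext^i(N^\bullet,K_X)\cong\Ext^i_\ca(N,X)$ for all $i$, which settles the case of $K_X$.

In general, put $I=\Img d$ and choose $0\to X\to Y\to I\to0$ exact with $\Ext^1(Y,I)=0=\Ext^1(X,X)$. For the quiver, take a projective resolution. On $\PL$, take the evaluation map from $Y=H^0(I(n))\otimes\co(-n)$ with $n\gg0$; then $X(n)$ has no cohomology, so it is a sum of copies of $\co(-1)$. A lift of $Y\to I$ through $d:K\to I$ defines a surjection $K_Y\to K^\bullet$. Its kernel is acyclic with cycles $X$, hence isomorphic to $K_X$. Thus $\Ext^2(-,K^\bullet)=0=\Ext^3(K^\bullet,-)$. Next, $K^\bullet$ embeds in $K_K$ with an acyclic quotient $K'^\bullet$, so $\Ext^2(K^\bullet,-)\cong\Ext^3(K'^\bullet,-)=0$. The values of $\kappa$ now follow from the six-term exact sequences attached to $0\to K_X\to K_Y\to K^\bullet\to0$.

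\smallskip
\emph{Step 3. Spanning.}
For acyclic $K^\bullet$, Step 2 and Definition~\ref{def:iHall}(2) give $[N^\bullet]*[K^\bullet]=[N^\bullet\oplus K^\bullet]$ in $\iH(\ca)$. With Definition~\ref{def:iHall}(1), this shows that $\alpha\mapsto[K_\alpha]$ is a well-defined homomorphism. It also shows that $[L^\bullet]=[N^\bullet]*[K_{\iota(L^\bullet)-\iota(N^\bullet)}]$ for every surjective quasi-isomorphism $L^\bullet\to N^\bullet$, so Step 1 yields \eqref{eq:normal}. By \eqref{eq:normal}, each middle term in $[K^\bullet]*[N^\bullet]$ has class $[N^\bullet\oplus K^\bullet]$. Hence $[K^\bullet]$ is central, and the $[M]*[K_\alpha]$ span.

\smallskip
\emph{Step 4. Independence.}
Let $V$ be the free module on the isomorphism classes of $\ca$ over the group algebra $\bigoplus_\alpha\Q(\sqq)e^\alpha$ of $K_0(\ca)$. Define a linear map $\eta$ from the twisted Hall algebra of complexes to $V$ by $\eta[M^\bullet]=[H(M^\bullet)]e^{\iota(M^\bullet)}$.

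Let $L^\bullet\to N^\bullet$ be surjective with acyclic kernel $K^\bullet$. By Step 2, the map $\Ext^1(M^\bullet,L^\bullet)\to\Ext^1(M^\bullet,N^\bullet)$ is onto and $\kappa(M^\bullet,L^\bullet)=\kappa(M^\bullet,N^\bullet)$. This map replaces each middle term by its quotient by $K^\bullet$. Hence
\[
\eta([M^\bullet]*[L^\bullet])=\eta([M^\bullet]*[N^\bullet])\,e^{\iota(K^\bullet)}.
\]
The dual statement holds in the first variable. By Step 1,
\[
\eta([M^\bullet]*[N^\bullet])=\eta\big([H(M^\bullet)]*[H(N^\bullet)]\big)\,e^{\iota(M^\bullet)+\iota(N^\bullet)}.
\]
Therefore the product $[A]e^\alpha\cdot[B]e^\beta=\eta([A]*[B])e^{\alpha+\beta}$ makes $V$ an associative algebra and $\eta$ a homomorphism. Since $\eta$ respects the relations of Definition~\ref{def:iHall} and sends acyclic complexes to units, it induces a homomorphism $\iH(\ca)\to V$. This sends the $[M]*[K_\alpha]$ to the basis elements $[M]e^\alpha$. \qed

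\end{document}
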